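# Proof of soliton bistability and its loss threshold in a second harmonic generation Kerr cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a driven, doubly resonant cavity with quadratic and Kerr nonlinearities supports two different asymptotically stable solitons at large detuning, with or without walk-off. At phase matching, the soliton dominated by the fundamental wave has a sharp stability threshold, $\alpha\gamma/\kappa^2=\sigma_c\simeq0.50$, where $\alpha$ is the loss and $\gamma,\kappa$ are the Kerr and quadratic coefficients. We give $\sigma_c$ as an explicit series. Detuning the second harmonic resonance removes the threshold, so that bistability holds for an arbitrarily weak Kerr coefficient.

A cavity soliton (CS) is a pulse that circulates unchanged in a driven, lossy resonator, and whose spectrum is an optical frequency comb [1]. For a pure Kerr cavity its stability chart has long been known [2]. Existence and nonlinear stability have since been proved near the nonlinear Schrödinger limit, for single pulses [3] and for pulse trains [4].

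A resonator with a quadratic response also couples the fundamental frequency (FF) to its second harmonic (SH), and supports two-color combs and solitons [5–7]. Competing nonlinearities allow several soliton families to coexist in a lossless medium [8], and bistable CSs have been computed for third-harmonic generation [9]. Talenti *et al.* [10] found two coexisting families in a second harmonic generation Kerr cavity: CS I, carried mostly by the FF, and CS II, with a strong SH part. Their evidence is numerical and concerns two values, $\sigma=1$ and $\sigma=0.25$, of the Kerr to quadratic ratio. They left open whether bistability occurs for smaller $\sigma$, and which parameters give two clearly distinct families. The more recent study of down-conversion [11] is also numerical.

Here we prove bistability at large detuning and determine how it depends on $\sigma$. The construction follows the strategy of Ref. [3]. The new feature is that CS I traps an SH mode of negative energy, which radiates through the FF. Such modes are known to destabilize conservative solitons at a rate given by the Fermi golden rule [12, 13]. In a cavity this rate competes with the loss, and we compute it exactly. No simulations are used.

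Let us consider, for $\tau\in\mathbb R$, the mean-field equations

$$
\begin{aligned}
\partial_tA&=[-\alpha-i\Delta+i\partial_\tau^2]A+i\kappa BA^*+S+i\gamma\big(\tfrac12|A|^2+|B|^2\big)A,\\
\partial_tB&=[-\alpha-i\omega\Delta-d\,\partial_\tau+i\partial_\tau^2]B+i\kappa A^2+i\gamma\big(|B|^2+2|A|^2\big)B,
\end{aligned}\tag{1}
$$

where $A$ and $B$ are the FF and SH envelopes, $S$ is the drive, $d$ is the walk-off, and $\Delta$ and $\omega\Delta$ are the detunings. The phase-matched case $\omega=2$, with $\alpha=\kappa=1$ and $\gamma=\sigma$, is the model of Ref. [10] with the coefficients used there. We set $x=\sqrt\Delta\,\tau$, $T=\Delta t$, $(A,B)=\sqrt{\Delta/\gamma}\,(u,v)$, and

$$
\delta=\frac\alpha\Delta,\quad \varepsilon=\frac{\kappa}{\sqrt{\gamma\Delta}},\quad f=\frac{S\sqrt\gamma}{\Delta^{3/2}},\quad D=\frac d{\sqrt\Delta},\quad \sigma=\frac{\alpha\gamma}{\kappa^2}=\frac{\delta}{\varepsilon^2},\quad s=\frac f\delta .
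$$

The small parameters are $\mu=(\delta,\varepsilon,f,D)$. In a frame of velocity $c$, the field $z=(u,v)$ obeys

$$
\partial_Tz=-i\mathcal F(z)+fe_1,\qquad \mathcal F(z)=G(z)-i\delta z+i(c-D\Pi)z', \tag{2}
$$

with $e_1=(1,0)$, $\Pi=\mathrm{diag}(0,1)$ and

$$
G(z)=\begin{pmatrix}-u''+u-(\frac12|u|^2+|v|^2)u-\varepsilon vu^*\\ -v''+\omega v-(|v|^2+2|u|^2)v-\varepsilon u^2\end{pmatrix}.
$$

The map $G$ is a gradient for the product $\langle z,\tilde z\rangle=\Re\int(2u\tilde u^*+v\tilde v^*)\,dx$. There is a unique small homogeneous state $z_b=(O(f),O(\varepsilon f^2))$. We call a CS on this background *stable* if every solution starting close to it in $H^1$ converges exponentially to one of its translates. We call it *unstable* if its Jacobian has an eigenvalue with positive real part.

At $\mu=0$ and $c=0$, real profiles $Z=(U,V)$ satisfy

$$
U''=-W_1U,\quad V''=-W_2V,\qquad W_1=\tfrac12U^2+V^2-1,\quad W_2=2U^2+V^2-\omega. \tag{3}
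$$

The linearization $L_0$ acts on real and imaginary parts as

$$
L_+=\begin{pmatrix}-\partial_x^2+1-\frac32U^2-V^2&-2UV\\-4UV&-\partial_x^2+\omega-2U^2-3V^2\end{pmatrix},\qquad L_-=-\partial_x^2-\mathrm{diag}(W_1,W_2).
$$

CS I arises from $Z=(Q,0)$, with $Q=2\,\mathrm{sech}\,x$. Its SH block is the Pöschl–Teller operator $H=-\partial_x^2+\omega-8\,\mathrm{sech}^2x$. The eigenvalues of $H$ are $\omega-(\nu-n)^2$ for $n=0,1,2$, where $\nu=(\sqrt{33}-1)/2\simeq2.372$. For $2\le\omega<\nu^2$, $H$ is invertible and has exactly one negative eigenvalue:

$$
H\psi=-\Omega\psi,\qquad \psi=\mathrm{sech}^\nu x,\qquad \Omega=\nu^2-\omega .
$$

CS II arises from a ground state of Eq. (3) with $U,V>0$, constructed below. We fix one and define

$$
s_{\rm I}=\frac4\pi,\qquad s_{\rm II}=\frac{\int(U^2+V^2)}{\int U},\qquad b_{jl}=\langle L_+^{-1}r_j,r_l\rangle,\quad r_1=(U,2V),\quad r_2=(0,V),
$$

where $L_+$ is inverted on even functions. We also set

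$$
\rho=\frac{2\int U}{\int U^2V}\,\frac{\gamma S}{\kappa\Delta}\sqrt{1-\frac{s_{\rm II}^2}{s^2}},\qquad
\mathcal D(\rho)=\frac{(b_{22}\rho-b_{11})^2+4\rho\det b}{(1+\rho)^2}. \tag{4}
$$

**Theorem.** *Fix $\sigma>0$, a margin $\beta>0$, and either $\omega=2$ or $\nu^2-1<\omega<\nu^2$ (about $4.63<\omega<5.63$). There is $\mu_0>0$ such that the following holds for $0<\varepsilon,f\le\mu_0$ and $|D|\le\mu_0$.*

*(i) If $s\ge s_{\rm I}+\beta$, there is a CS I of the form $z_b+(e^{i\theta}Q,0)+O(\mu)$, with $\cos\theta=s_{\rm I}/s$ and $\sin\theta>0$. For $\omega=2$, the Jacobian of Eq. (1) at CS I has the eigenvalues*

$$
\alpha\Big[\frac{\sigma_c}{\sigma}-1+O(\mu)\Big]\pm i\Delta\,[\Omega+O(\mu)], \tag{5}
$$

*where $\sigma_c$ is given by Eq. (18) and $0.48<\sigma_c<0.51$. CS I is then stable if $\sigma>\sigma_c$ and unstable if $\sigma<\sigma_c$. For $\nu^2-1<\omega<\nu^2$ it is stable whatever the value of $\sigma$.*

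*(ii) If $s\ge s_{\rm II}+\beta$, there is for each sign $\varsigma=\pm1$ a CS II of the form $z_b+(e^{i\theta}U,\varsigma e^{2i\theta}V)+O(\mu)$, with $\cos\theta=s_{\rm II}/s$ and $\varsigma\sin\theta>0$. If $\mathcal D(\rho)\ge\beta$, the one with $\varsigma=\mathrm{sign}(b_{22}\rho-b_{11})$ is stable. If $\mathcal D(\rho)\le-\beta$, both are unstable.*

*All these CSs have velocity $c=O(D)$. Moreover, $\mathcal D(0)>0$ and $s_{\rm II}<5$ for $\omega=2$, and at least one of $\mathcal D(0)$, $\mathcal D(\infty)$ is positive in the other case.*

Bistability follows at once. For $\omega=2$ and $\sigma>\sigma_c$, take $S=s\alpha\sqrt{\Delta/\gamma}$ with any fixed $s\ge5$, and any fixed $d$. Then $\mu\to0$ and $\rho\to0$ as $\Delta\to\infty$, so stable CS I and CS II coexist for all large $\Delta$. For $\nu^2-1<\omega<\nu^2$, the same holds for *every* $\sigma>0$, along $S=\Delta^{3/4}$ (where $\rho\to0$) or along $S=\Delta^{5/4}$ (where $\rho\to\infty$).

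We begin the proof with the profile of CS II, obtained by the variational argument of Ref. [14]. Let us minimize, over real pairs, the quotient

$$
\frac{\int(2u'^2+2u^2+v'^2+\omega v^2)}{\big[\int(u^4+4u^2v^2+v^4)\big]^{1/2}} .
$$

By symmetrization we may use even, nonnegative functions that are nonincreasing for $x>0$. Sequences of such functions that are bounded in $H^1$ are precompact in $L^4$. Hence a minimizer exists, and a multiple of it solves Eq. (3).

Minimality implies that $L_+$ has exactly one negative eigenvalue. If $V=0$, both diagonal entries of $L_+$ have a negative eigenvalue, because $\omega<\nu^2$. The same happens if $U=0$, because $V$ is then an eigenfunction of the first entry with eigenvalue $1-\omega$. Thus $U,V>0$, and $L_-\ge0$ has kernel spanned by $(U,0)$ and $(0,V)$.

We next show that $\ker L_+$ is spanned by $Z'$. (For equal Kerr coefficients, where Eq. (3) is integrable, the kernel is determined in Ref. [15].) For $x>0$, put $\xi_1=-U'/U$, $\xi_2=-V'/V$, $h=V/U$ and $m=\xi_2/\xi_1$. Equation (3) gives

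$$
U^2\xi_1'=\int_x^\infty U^2|W_1'|,\qquad V^2\xi_2'=\int_x^\infty V^2|W_2'|,\qquad [UV(\xi_2-\xi_1)]'=UV\big(\tfrac32U^2+1-\omega\big). \tag{6}
$$

So $U',V'<0$ for $x>0$, and $U''(0),V''(0)<0$. The last factor in Eq. (6) is strictly decreasing, and $UV(\xi_2-\xi_1)$ vanishes at $0$ and $\infty$. Therefore $m>1$, $h$ decreases, and $U(0)^2>\frac23(\omega-1)$.

Note that $|W_2'|=|W_1'|+3U^2\xi_1$ and $|W_1'|\ge(1+2h^2)U^2\xi_1$. For $x'>x$, the ratio $R=h(x')^2/h(x)^2$ satisfies $R\le1$ and $R\,[1+2h(x)^2]\le1+2h(x')^2$. Hence

$$
(1+2h^2)(\xi_2-\xi_1)'\le\frac{1+2h^2}{U^2}\int_x^\infty3R\,U^4\xi_1\,dx'\le3\xi_1' .
$$

Since $h$ decreases, integration from $0$ gives $(1+2h^2)(m-1)\le3$, and so

$$
2h^2m(m-1)\le m(4-m)\le4. \tag{7}
$$

Now let $g=V'/U'=hm$ and $K=V''U'-U''V'=U'^2g'$. Differentiating Eq. (3), we find

$$
\begin{aligned}
K'&=U'V'\Psi,\qquad \Psi=\omega-1-\tfrac12U^2-2V^2+UV(2g-4/g),\\
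\Psi'&=UV(2+4/g^2)\,g'+\xi_1U^2\big[5+4/m-2h^2m(m-1)\big].
\end{aligned}
$$

By Eq. (7), $\Psi$ increases wherever $K>0$. On a maximal interval where $K>0$, however, $K$ vanishes at both ends, so $K'$ would have to pass from positive to negative. Hence $K\le0$, that is, $g'\le0$.

Suppose that $(\phi_1,\phi_2)\neq0$ is even and lies in $\ker L_+$. Its Wronskian with $Z'$ is constant and vanishes at infinity:

$$
2(\phi_1'U'-\phi_1U'')+\phi_2'V'-\phi_2V''=0 .
$$

Evaluating at $x=0$ shows that we may take $\phi_2(0)<0<\phi_1(0)$. The odd function $N=2\phi_1U'+\phi_2V'$ satisfies $N'=2(2\phi_1U''+\phi_2V'')$. Thus $N=O(x^3)$ near $0$, and

$$
(N/U'^2)'=2\phi_2\,g'/U' .
$$

As long as $\phi_2<0$, we therefore have $N\le0$, that is, $2U\phi_1\ge-mV\phi_2>-V\phi_2$. Then

$$
(V\phi_2'-V'\phi_2)'=-2V^2(V\phi_2+2U\phi_1)<0 .
$$

It follows that $\phi_2/V$ decreases, so $\phi_2$ stays negative for all $x>0$. But then $V\phi_2'-V'\phi_2$ decreases strictly from zero and cannot vanish at infinity, which is a contradiction.

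On odd functions, $L_+$ is a Dirichlet problem on $x>0$ with negative off-diagonal entries. Its positive solution $-Z'$ is therefore its simple ground state. This proves the claim.

Let us record some consequences. With $r_\omega=(U,\omega V)=r_1+(\omega-2)r_2$, scaling gives $L_+(Z+xZ')=-2r_\omega$. Hence $\langle L_+^{-1}r_\omega,r_j\rangle=-\frac14\langle Z,r_j\rangle$, or

$$
b_{11}+(\omega-2)b_{12}=-\tfrac12\int(U^2+V^2),\qquad b_{12}+(\omega-2)b_{22}=-\tfrac14\int V^2. \tag{8}
$$

Likewise $\langle L_+^{-1}r_\omega,r_\omega\rangle<0$. Since $L_+$ has only one negative direction, we conclude that $\det b<0$, and that $L_+\ge0$ on $r_\omega^\perp$, with equality only on its kernel.

The first integral of Eq. (3) relates $X=U(0)^2$ and $Y=V(0)^2$:

$$
X\big(\tfrac12X+\tfrac12Y-2\big)+Y\big(\tfrac32X+\tfrac12Y-\omega\big)=0. \tag{9}
$$

For $\omega=2$, Eq. (9) gives $X+Y<4$. As $X>2/3$ and $h$ decreases, $s_{\rm II}\le(X+Y)/\sqrt X<2\sqrt6<5$. Also, Eq. (8) gives $b_{11}<0$, so $\mathcal D(0)=b_{11}^2>0$.

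For $\omega>4$, the bound $X>\frac23(\omega-1)$ would make both terms of Eq. (9) positive if $Y\ge X$. Hence $V<U$ everywhere. If $b_{11}=b_{22}=0$, Eq. (8) would give $2\int U^2=(\omega-4)\int V^2$, which is impossible for $\omega<6$. So $\mathcal D(0)=b_{11}^2$ and $\mathcal D(\infty)=b_{22}^2$ do not both vanish. This proves the last sentence of the theorem.

We now turn to the stationary problem. With $z=z_b+y$, it reads

$$
F(y)\equiv\mathcal F(z_b+y)-\mathcal F(z_b)=0 .
$$

Let $K_1=i\,\mathrm{diag}(1,2)$ and $K_2=i\Pi$. For CS II, $\ker L_0$ is spanned by $K_1Z$, $K_2Z$ and $Z'$. For CS I it is spanned by $K_1Z$ and $Z'$, and the phase $\chi$ and all quantities with index 2 are to be omitted below.

We work in Sobolev spaces with the weight $\cosh(x/2)$, on which $L_0$ is Fredholm with the same kernel. We write $y=e^{\theta K_1+\chi K_2}(Z+w)$ with $w\perp\ker L_0$, and treat the four components of $\mu$ as independent. The implicit function theorem gives a smooth $w(\theta,\chi,c,\mu)=O(|c|+|\mu|)$ for which $F(y)$ lies in the rotated kernel. It remains to make $F$ orthogonal to $y'$, $K_1y$ and $K_2y$.

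Translation invariance gives $\langle F,y'\rangle=-\delta\langle iy,y'\rangle$. At $(c,\mu)=0$ we have $\partial_cw=ixZ/2$, and thus $\partial_c\langle iy,y'\rangle=\frac12\langle Z,Z\rangle\ne0$. So $\langle iy,y'\rangle=0$ determines a smooth $c(\theta,\chi,\mu)$, which by parity vanishes at $D=0$.

By gauge invariance, $\langle F,K_1y\rangle$ vanishes identically when $f=\delta=0$, and $\langle F,K_2y\rangle$ when $\varepsilon=\delta=0$. Their derivatives at $\mu=0$ follow from

$$
\partial_\delta F=-iy,\qquad \partial_\varepsilon F=-(vu^*,u^2),\qquad \partial_fF=L_0\partial_fz_b+ie_1,
$$

where $L_0$ is taken at the rotated profile. Variations of $w$ and $c$ do not contribute. Since $\delta=f/s=\sigma\varepsilon^2$, we obtain

$$
\frac{\langle F,K_1y\rangle}{2f}=\cos\theta\int U-\frac1s\int(U^2+V^2)+O(\mu),\qquad
\frac{\langle F,K_2y\rangle}{\varepsilon}=\sin\chi\int U^2V+O(\mu). \tag{10}
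$$

The errors are smooth in the phases, uniformly for $s$ bounded below. The leading terms have simple zeros at $\cos\theta=s_{\rm I,II}/s$ and $\chi=0,\pi$. This proves existence, with $\varsigma=\cos\chi$ at leading order.

To study stability, let $J$ denote multiplication by $i$, viewed as a real operator. The Jacobian of Eq. (2) is

$$
\mathcal H-\delta,\qquad \mathcal H=-JL,\qquad L=G'(z)+J(c-D\Pi)\partial_x .
$$

Since $L$ is self-adjoint, the spectrum of $\mathcal H$ is symmetric about both axes, and $e^{T\mathcal H}$ conserves the form $\langle Le,e\rangle$. Translation gives $\mathcal Hy'=\delta y'$. The corresponding operator $L_b$ at the background is positive. Hence the spectrum of $\mathcal H$ off the imaginary axis consists of isolated eigenvalues of finite multiplicity.

We use the following standard criterion [3, 16]. Suppose that $\mathcal H$ has a finite-dimensional spectral subspace on which $\delta$ is simple and all other eigenvalues have $\Re\lambda<\delta$. Suppose also that $L$ is coercive in $H^1$ on the invariant complement. Then the CS is stable.

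Indeed, the linearized flow then decays exponentially on an invariant complement of $y'$. The nonlinearity is smooth on $z_b+H^1$. For large $T_0$, each application of the time-$T_0$ map therefore reduces the distance to the set of translates by a fixed factor. It moves the nearest translate by at most a constant times that distance, which gives exponential convergence.

Let us first find the eigenvalues near zero. Put $n_1=K_1y$, $n_2=K_2y$ and $n_3=y'$. These vectors satisfy $\langle Jn_j,n_l\rangle=0$ exactly. Applying the three generators to $\mathcal F(z)=\mathcal F(z_b)=-ife_1$ gives $Ln_j=\delta Jn_j+R_j$, where $R_3=0$ and

$$
\begin{aligned}
R_1&=-(L-L_b)K_1z_b=fe_1-(L-\delta J)K_1z_b=O(f),\\
R_2&=i\varepsilon\,(-vu^*,u^2)\Big|_{z_b}^{z}-(L-L_b)K_2z_b=O(\varepsilon).
\end{aligned}
$$

The matrix $\langle R_l,n_j\rangle=\langle Ln_l,n_j\rangle$ is symmetric, and its third row and column vanish. Using $(L+\delta J)n_j\to0$ in $L^1$ and $K_2z_b=O(\varepsilon f^2)$, we find that its $(1,2)$ entry is both $o(f)$ and $o(\varepsilon)$. Its diagonal entries are $\Phi_1+o(f)$ and $\Phi_2+o(\varepsilon)$, where

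$$
\Phi_1=-2f\sin\theta\int U,\qquad \Phi_2=\varsigma\,\varepsilon\int U^2V. \tag{11}
$$

For CS II, $|\Phi_1/\Phi_2|=\rho$.

We complexify, extending $\langle\cdot,\cdot\rangle$ bilinearly. Let $\mathcal R(\lambda)$ be the inverse of the compression of $L-\lambda J$ to the orthogonal complement of the $n_j$. It is bounded and analytic for small $\lambda$ and $\mu$. The small eigenvalues of $\mathcal H$, with multiplicity, are the zeros of the determinant of the Schur complement

$$
E_{jl}=\langle R_l,n_j\rangle-\big\langle\mathcal R\,[(\delta-\lambda)Jn_l+R_l],\,(\delta+\lambda)Jn_j+R_j\big\rangle. \tag{12}
$$

As $(\lambda,\mu)\to0$, the quantity $\langle\mathcal RJn_l,Jn_j\rangle$ tends to $b_{jl}$ for $j,l\le2$. It tends to $\langle L_-^{-1}Z',Z'\rangle>0$ for $j=l=3$, and to zero otherwise. At $\mu=0$ the determinant thus has a zero of order six (four for CS I), which fixes the number of small eigenvalues.

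The third column of $E$ has the factor $\delta-\lambda$, and the third row the factor $\delta+\lambda$. These give the eigenvalues $\pm\delta$, and we divide them out. Set $\varpi_1=f+|\lambda|^2$ and $\varpi_2=\varepsilon+|\lambda|^2$. Since $\delta=O(\min(f,\varepsilon))$, the $(j,3)$ and $(3,j)$ entries are now $o(\sqrt{\varpi_j})$ for $j\le2$. Eliminating the third index leaves

$$
\hat E_{jl}=(\Phi+\lambda^2b)_{jl}+o\big(\sqrt{\varpi_j\varpi_l}\big),\qquad \Phi=\mathrm{diag}(\Phi_1,\Phi_2). \tag{13}
$$

For CS I this is a scalar equation with $b_{11}=-4$. By Rouché's theorem, it has two simple roots $\pm i\sqrt{\pi f\sin\theta}\,[1+o(1)]$. The symmetry $\lambda\to-\lambda^*$ puts them exactly on the imaginary axis.

For CS II, let $\Lambda_{1,2}$ be the eigenvalues of $b^{-1}\Phi$. Then

$$
\det\hat E=\det b\,(\lambda^2+\Lambda_1)(\lambda^2+\Lambda_2)+o(\varpi_1\varpi_2),
$$

and, because $\det b<0$,

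$$
\Lambda_1\Lambda_2=\frac{\rho\,\Phi_2^2}{|\det b|},\qquad \Lambda_1+\Lambda_2=\frac{\Phi_2(b_{22}\rho-b_{11})}{|\det b|},\qquad (\Lambda_1-\Lambda_2)^2=\frac{\Phi_2^2(1+\rho)^2\,\mathcal D}{(\det b)^2}.
$$

If $|\mathcal D|\ge\beta$, the moduli $|\Lambda_j|$ are comparable to $\max(f,\varepsilon)$ and $\min(f,\varepsilon)$, and $|\Lambda_1-\Lambda_2|$ is comparable to $\max(f,\varepsilon)$. On a circle of small fixed relative radius around any of the points $\pm i\sqrt{\Lambda_j}$, the leading term is then comparable to $\varpi_1\varpi_2$. Rouché's theorem gives four simple roots $\pm i\sqrt{\Lambda_j}\,[1+o(1)]$, all much larger than $\delta$ in modulus.

If $\mathcal D\ge\beta$ and $\varsigma$ is chosen as in (ii), both $\Lambda_j$ are positive, and the four roots are imaginary by symmetry. If $\mathcal D\le-\beta$, two roots have real parts of order $\sqrt{f+\varepsilon}\gg\delta$, and CS II is unstable.

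Let $P$ be the spectral projection onto the small eigenvalues. At $\mu=0$, after undoing the phase rotation, the vectors in $\ker P$ are orthogonal to all $Jn_j$. Their real parts are thus orthogonal to $r_\omega$. For CS II this gives $L_0\ge0$ on $\ker P$, with equality only on $\ker L_0\cap\ker P=\{0\}$. As $L_0$ is a compact perturbation of a coercive form, it is coercive on $\ker P$. This persists for small $\mu$, since $P$ and $L$ vary continuously in the $H^1$ operator and form norms. The criterion now proves (ii).

For CS I, the same argument applies to the FF block, but $H$ contributes the two negative directions $(0,\psi)$ and $(0,i\psi)$. So $L$ is coercive only on a subspace of $\ker P$ of codimension two. At $\mu=0$ the two directions carry the eigenvalues $\pm i\Omega$, whose fate decides stability.

We write the FF perturbation as $pe^{i\zeta T}+q^*e^{-i\zeta^*T}$, and the SH perturbation likewise with $(\tilde p,\tilde q)$, so that $\lambda=i\zeta$. At $\mu=0$ the eigenvalue problem splits into $(H+\zeta)\tilde p=0$, $(H-\zeta)\tilde q=0$, and

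$$
\mathcal L_\zeta\begin{pmatrix}p\\q\end{pmatrix}\equiv\begin{pmatrix}-\partial_x^2+1-Q^2+\zeta&-Q^2/2\\-Q^2/2&-\partial_x^2+1-Q^2-\zeta\end{pmatrix}\begin{pmatrix}p\\q\end{pmatrix}=0 .
$$

For $k^2=\zeta-1$ the last equation has the solution [17]

$$
X_k=e^{ikx}\big(-\mathrm{sech}^2x,\ (\tanh x-ik)^2\big). \tag{14}
$$

Exchanging the components gives a solution for $k^2=-\zeta-1$. For $\zeta>0$ with $\zeta\ne1$, these formulas show that every nonzero solution that decays at $+\infty$ grows at $-\infty$. So the FF block has no eigenvalue at $\zeta=\Omega$.

If $\nu^2-1<\omega<\nu^2$, then $0<\Omega<1$, and the rest of the spectrum of $H$ lies above $1$. The eigenvalues $\pm i\Omega$ are thus simple and isolated, and by symmetry they stay on the imaginary axis. Adding them to $P$ removes both negative directions. Hence CS I is stable for every $\sigma$.

For $\omega=2$, instead, $\Omega\simeq3.628$ lies in the continuous spectrum. We follow this eigenvalue by analytic continuation, taking $y=y(\theta,\mu)$ before Eq. (10) is imposed. The potential $\mathcal W=L-L_b$ is smooth in $(\theta,\mu)$ and is $O(e^{-|x|/2})$.

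At $(\zeta,\mu)=(\Omega,0)$, the spatial exponents of $L_b-\lambda J$ are $\pm\sqrt{\Omega+1}$, $\pm\sqrt{\Omega+2}$, $\pm i\sqrt{\Omega-1}$ and $\pm i\sqrt{\Omega-2}$. They are all simple. Since $L_b>0$, no exponent is imaginary when $\Re\lambda>0$. The decaying Green function $\mathcal G$ for $\Re\lambda>0$ therefore continues to a full neighborhood of $(\Omega,0)$, analytically in $\zeta$ and smoothly in $\mu$. On continuous functions that are $O(e^{|x|/5})$, the operator $\mathcal{GW}$ is compact. We solve

$$
e+\mathcal{GW}e=0,\qquad \int\tilde p\,\psi=\int\psi^2,\qquad e=(p,q,\tilde p,\tilde q). \tag{15}
$$

At $(\Omega,0)$, any solution of the first equation has $p,\tilde p\to0$, while $q$ and $\tilde q$ are outgoing waves at both ends. Conservation of flux makes their amplitudes vanish. The solution then decays, so it is a multiple of $(0,0,\psi,0)$.

The linearization of Eq. (15) in $(e,\zeta)$ is Fredholm of index zero. It is also injective: pairing $(H+\Omega)\dot{\tilde p}+\dot\zeta\psi=0$ with $\psi$ gives $\dot\zeta=0$, and the normalization then gives $\dot e=0$. Hence Eq. (15) has a locally unique smooth solution $\zeta(\theta,\mu)$. It yields a true eigenvalue whenever $\Re\lambda>0$.

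The symmetry $(\varepsilon,v)\to(-\varepsilon,-v)$ makes $\zeta,\tilde p,\tilde q$ even in $\varepsilon$, and $p,q$ odd. At $\varepsilon=0$ we have $v=0$, and $\tilde p$ solves a decoupled self-adjoint problem, so $\zeta$ is real for all $\delta,f,D$. Consequently

$$
\Re\lambda=\varepsilon^2[\sigma_c+O(\mu)], \tag{16}
$$

with a constant $\sigma_c$ that may be computed at $\delta=f=D=0$, where gauge invariance lets us set $\theta=0$.

In that case the profile is real, with $u=Q+O(\varepsilon^2)$, $v=\varepsilon v_1+O(\varepsilon^3)$ and $Hv_1=Q^2$. We expand $(p,q)=\varepsilon(p_1,q_1)+\dots$, $\tilde p=\psi+\varepsilon^2\tilde p_2+\dots$ and $\zeta=\Omega+\varepsilon^2\zeta_2+\dots$, and find

$$
\begin{aligned}
\mathcal L_\Omega(p_1,q_1)&=\Xi\equiv Q\psi\,(1+v_1,\ v_1),\\
(H+\Omega)\tilde p_2+\zeta_2\psi&=2Q[(1+v_1)p_1+v_1q_1]+\text{real terms}.
\end{aligned}
$$

At infinity $p_1\to0$ and $q_1\sim Ce^{-ik|x|}$, where $k=\sqrt{\Omega-1}$. Pairing the second equation with $\psi$, and integrating the first by parts, gives

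$$
\Im\zeta_2\int\psi^2=2\,\Im\int\Xi\cdot(p_1,q_1)=-4k|C|^2 .
$$

Green's identity with Eq. (14) gives $M\equiv\int\Xi\cdot X_k=2ik(1-ik)^2C$. Since $1+k^2=\Omega$,

$$
\sigma_c=\frac{|M|^2}{k\,\Omega^2\int\psi^2}. \tag{17}
$$

We show below that $\sigma_c>0$. Thus $\mathcal H$ has a quartet of eigenvalues $\pm\lambda,\pm\lambda^*$. Multiplying $\lambda-\delta$ by $\Delta$ gives Eq. (5), and instability for $\sigma<\sigma_c$.

For $\sigma>\sigma_c$ we must exclude any other instability. The conserved form $\langle Le,e\rangle$ vanishes on the real spectral subspace of $\{\lambda,\lambda^*\}$, because $e^{T\mathcal H}$ decays there as $T\to-\infty$. This subspace lies in $\ker P$, so its dimension is at most two and $\lambda$ is simple. The spectral subspace of the whole quartet is symplectic, so the form is nondegenerate on it and has signature $(2,2)$.

The invariant complement of the quartet in $\ker P$ is $L$-orthogonal to it. A nonzero vector there with $\langle Le,e\rangle\le0$ would produce a nonpositive subspace of dimension three, which the codimension bound excludes. So $L$ is positive on the complement, hence coercive, and the criterion proves stability.

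It remains to evaluate Eq. (17). We have

$$
H\,\mathrm{sech}^jx=(2-j^2)\,\mathrm{sech}^jx+(j-\nu)(j+\nu+1)\,\mathrm{sech}^{j+2}x .
$$

It follows that

$$
v_1=-\frac2{a(2)}\sum_{n\ge0}\Big[a(j)\,\mathrm{sech}^jx\Big]_{j=\sqrt2+2n}^{j=2+2n},\qquad
a(j)=\frac{\Gamma(\frac{j-\nu}2)\,\Gamma(\frac{j+\nu+1}2)}{\Gamma(\frac{j+2-\sqrt2}2)\,\Gamma(\frac{j+2+\sqrt2}2)} .
$$

Indeed, the series decays and solves $Hv_1=Q^2$ for $x\ne0$. Since $a(j)=(j/2)^{-3/2}[1+O(1/j)]$, it converges absolutely, and its derivative is $\tanh x$ times a bounded function. So it has no kink at $x=0$.

Next, define

$$
I(m)=\int e^{ikx}\mathrm{sech}^mx\,dx=\frac{2^{m-1}\,|\Gamma(\frac{m+ik}2)|^2}{\Gamma(m)},\qquad \tilde I(m)=\frac{m-1}{m+1}\,I(m).
$$

Integration by parts gives

$$
\int e^{ikx}\mathrm{sech}^mx\,\big[(\tanh x-ik)^2-\mathrm{sech}^2x\big]dx=-\Omega\,\tilde I(m).
$$

We integrate $M$ term by term and use $2(\nu+2)=(\nu-1)(\nu+4)$. With $t(j)=a(j)\tilde I(j+\nu+1)/[a(2)\tilde I(\nu+3)]$, the result is

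$$
\sigma_c=\frac{4I(\nu+3)^2\,[(\nu-1)\Omega\Sigma-1]^2}{k\,\Omega^2\int\psi^2},\qquad
\Sigma=\sum_{n\ge0}\big[t(2+2n)-t(\sqrt2+2n)\big]. \tag{18}
$$

Tabulated values of $\Gamma$ and its product formula give $I(\nu+3)=0.8479$, $I(\nu+1+\sqrt2)=0.8669$, $a(\sqrt2)/a(2)=0.5190$ and $\int\psi^2=1.2126$. The recurrence

$$
\frac{t(j+2)}{t(j)}=\frac{(j-\nu)(j+\nu+2)\,[(j+\nu+1)^2+k^2]}{[(j+2)^2-2]\,(j+\nu)(j+\nu+4)}
$$

then yields the following terms.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $t(2+2n)$ | 1 | −0.1458 | −0.0504 | −0.0267 | −0.0168 | −0.0116 | −0.0085 |
| $t(\sqrt2+2n)$ | 0.5060 | −0.2516 | −0.0643 | −0.0314 | −0.0190 | −0.0128 | −0.0093 |

Their contribution to $\Sigma$ is $0.6226$. To bound the rest, note that for $j\ge3$ we have $t(j)<0$ and, with $\ell=(j+\nu+1)/2$,

$$
|t(j)|\propto\frac{(j+\nu)\,\Gamma(\frac{j-\nu}2)\,|\Gamma(\ell+\frac{ik}2)|^2}{\Gamma(\frac{j+2-\sqrt2}2)\,\Gamma(\frac{j+2+\sqrt2}2)\,\Gamma(\ell+\frac32)} .
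$$

The series for the digamma function gives

$$
2\,\frac{d\ln|t|}{dj}\le\frac2{j+\nu}-\frac2{j-\nu}+\frac{k^2}{4(\ell-1)^2}-\frac1\ell<0 .
$$

The remainder of $\Sigma$ is thus an alternating series with decreasing terms, and lies between $0$ and $|t(\sqrt2+14)|<0.0071$. Hence $0.622<\Sigma<0.630$. Equation (18) reads $\sigma_c\simeq0.1112\,(4.978\,\Sigma-1)^2$, so $0.48<\sigma_c<0.51$. This completes the proof.

Let us compare these results with Ref. [10], whose labels we have assigned according to the SH content. The value $\sigma=1$, at which both solitons were excited in a detuning sweep, lies above $\sigma_c$. The value $\sigma=0.25$ lies below it, and there CS I was found to breathe much faster than CS II. This agrees with Eq. (5), whose frequency $3.63\,\Delta$ far exceeds the CS II frequencies $\Delta\sqrt{|\Lambda_j|}$. Stable CS I were also reported for $\sigma=0.25$ at $\Delta=19$, where $\varepsilon\simeq0.46$ is not small. The theorem shows that this stability does not extend to the regime of small $\mu$.

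For $\omega=2$, the instability of CS II in (ii) occupies the single interval $\rho_-<\rho<\rho_+$, where

$$
\rho_\mp=\frac{b_{11}^2}{\big(\sqrt{|\det b|}\pm|b_{12}|\big)^2}
$$

and $\rho_+=\infty$ if $b_{22}=0$. By Eq. (4), its boundaries are asymptotically straight lines $S\propto\kappa\Delta/\gamma$. On them, the oscillations of the common phase and of the relative phase of the two waves become resonant.

The theorem is asymptotic. We have not estimated $\mu_0$, so it does not certify individual points of the diagrams in Ref. [10]. It assumes equal losses and dispersions and the Kerr ratios of that work. It is posed on the line, which describes a cavity long enough to absorb the radiation of CS I within a round trip. It does not exclude other soliton families.

Within this setting, the two stable solitons are clearly distinguishable: the SH carries a fraction $O(\varepsilon^2)$ of the pulse energy of CS I, and a fraction of order one for CS II. At phase matching, their coexistence requires a *minimum* loss, $\alpha>\sigma_c\kappa^2/\gamma$. Shifting the SH resonance so that its detuning is between $4.63$ and $5.63$ times that of the FF closes the radiation channel. Bistability then holds at large detuning however weak the Kerr coefficient is.

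---

[1] S. Wabnitz, Opt. Lett. **18**, 601 (1993).

[2] I. V. Barashenkov and Yu. S. Smirnov, Phys. Rev. E **54**, 5707 (1996).

[3] L. Bengel, Stability of solitary wave solutions in the Lugiato-Lefever equation, arXiv:2312.08205.

[4] L. Bengel and B. de Rijk, Existence and stability of soliton-based frequency combs in the Lugiato-Lefever equation, arXiv:2502.03189.

[5] X. Xue *et al.*, Light Sci. Appl. **6**, e16253 (2017).

[6] T. Hansson, P. Parra-Rivas, M. Bernard, F. Leo, L. Gelens, and S. Wabnitz, Opt. Lett. **43**, 6033 (2018).

[7] Y. Ding, Z. Wei, Y. Wang, C. Yang, and C. Bao, Phys. Rev. Lett. **132**, 013801 (2024).

[8] A. V. Buryak, Yu. S. Kivshar, and S. Trillo, Opt. Lett. **20**, 1961 (1995).

[9] T. Hansson, P. Parra-Rivas, and S. Wabnitz, Commun. Phys. **6**, 59 (2023).

[10] F. R. Talenti *et al.*, Bistable soliton optical frequency combs in a second harmonic generation Kerr cavity, arXiv:2502.15323.

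[11] F. R. Talenti, T. Isoniemi, J. Silver, and D. Skryabin, Multiple soliton regimes enabled by parametric down-conversion in $\chi^{(2)}+\chi^{(3)}$ microresonators, arXiv:2607.17706.

[12] T.-P. Tsai and H.-T. Yau, Stable directions for excited states of nonlinear Schrödinger equations, arXiv:math-ph/0110037.

[13] S. Cuccagna, D. Pelinovsky, and V. Vougalter, Commun. Pure Appl. Math. **58**, 1 (2005).

[14] A. Ambrosetti and E. Colorado, J. London Math. Soc. **75**, 67 (2007).

[15] Y. Guo, Y. Luo, and J. Wei, Classification and nondegeneracy of cubic nonlinear Schrödinger system in $\mathbb R$, arXiv:2411.10748.

[16] T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, 2013).

[17] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).
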